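# Transmission in guided atom lasers over exponentially long times: error bounds for the truncated Wigner method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a guided atom laser beam that crosses a finite interacting region between two infinite leads. No Markov approximation is made. We prove that the error of the truncated Wigner method is controlled by the time integral of the Bogoliubov correlation function. For a quantum dot that holds of the order of $N$ atoms in a linearly stable scattering state, the truncated Wigner transmission is then accurate to $O(N^{-2})$ at all times up to $e^{cN}$. The mean-field nonlinearity need not be small, and the order $N^{-2}$ is optimal. On the same time scale we obtain the exact transmission to all orders in $1/N$. Every perfect mean-field resonance is shown to acquire a strictly positive transmission deficit of order $1/N$, which we compute.

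## I. Introduction

Guided atom lasers provide matter-wave beams of controlled energy and flux [1], and thereby give access to mesoscopic transport with interacting bosons. A basic example is the atomic quantum dot, whose transmission resonances are bent by the interaction and can become bistable [2,3]. The Gross–Pitaevskii (GP) equation captures these effects, but it misses the atoms that collisions remove from the beam [4].

Dujardin, Argüelles and Schlagheck [5] adapted the truncated Wigner (tW) method to this open geometry. Their simulations agreed with matrix-product-state calculations, showed imperfect transmission at resonance, and displayed inelastic peaks at the Bogoliubov frequencies. The method was later related to the semiclassical diagonal approximation [6]. Its connection with Bogoliubov theory [7] and its formal quantum corrections [8] are also known. These arguments do not bound the error at the long times at which a transmission is defined.

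General rigorous expansions around a mean field [9–11] are limited to times of order $\ln N$. For a stationary condensate on a torus, a recent norm estimate reaches $t\ll\sqrt N$ [12]. Bogoliubov theory holds at all times for a condensate that disperses [13], but this relies on the decay of the density, which a permanent source prevents. Polynomially long times are accessible for Lindblad equations with sufficient diffusion [14]. For systems coupled to free reservoirs, integrable correlations make the Dyson series converge uniformly in time if the perturbation is small and bounded [15,16]. A bosonic contact interaction is unbounded.

In this work we reach times $e^{cN}$ for the unitary dynamics with contact interaction and a permanent current. We use Hepp's expansion around the mean field [9] and the integrability idea of Refs. [15,16]. The new step is a bound on large quantum fluctuations that is uniform in time, and which controls the remainder of the expansion.

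Section II defines the model. In Sec. III we prove an error bound for arbitrary scattering potentials. In Sec. IV we apply it to the steady state of a quantum dot, derive the inelastic spectrum and the deficit at resonance, and solve an example.

## II. Scattering geometry

We set $\hbar=1$, treat the source as a classical amplitude as in Ref. [5], and work in the frame rotating at its chemical potential $\mu\in(-2J,2J)$. The Bose–Hubbard (BH) Hamiltonian is

$$
\hat H=\sum_{l,m}(h-\mu)_{lm}a_l^\dagger a_m+\sum_l\frac{\lambda_l}{2N}a_l^{\dagger2}a_l^2+\sqrt N\sum_l\big[\kappa_l(t)a_l^\dagger+\text{h.c.}\big],\tag{1}
$$

where $(h\psi)_l=-J_l\psi_{l+1}-J_{l-1}\psi_{l-1}+V_l\psi_l$ for $l\in\mathbb Z$, with $J_l>0$. The large parameter $N$ sets the occupation per site, and the interaction strength is $g_l=\lambda_l/N$.

The quantities $\lambda_l$, $V_l$, $J_l-J$ and $\kappa_l$ are supported inside a finite interval $\Sigma=[l_L,l_R]$, which includes a few free lead sites at each end. The source is bounded and piecewise continuous. After a finite loading time it equals $\kappa\delta_{l,l_S}$, with $\kappa\neq0$ and $l_S$ in the left lead. The waveguide is initially empty.

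The GP and tW equations read

$$
i\dot\phi=(h-\mu)\phi+\lambda|\phi|^2\phi+\kappa(t),\qquad\phi(0)=0,\tag{2}
$$

$$
i\dot\psi=(h-\mu)\psi+N^{-1}\lambda(|\psi|^2-1)\psi+\sqrt N\kappa(t).\tag{3}
$$

The $\psi_l(0)$ are independent complex Gaussians with $\overline{|\psi_l(0)|^2}=1/2$. Equation (3) is the Hamiltonian flow of the Weyl symbol of (1).

The current is $\hat j_l=iJ_l(a_{l+1}^\dagger a_l-\text{h.c.})$, and the velocity in the leads is $\Gamma_E=\sqrt{4J^2-E^2}$. The source sends the flux $Nj_{\rm in}$ towards the dot, where $j_{\rm in}=|\kappa|^2/\Gamma_\mu$. The transmission is

$$
T(t)=\langle\hat j_{l_R-1}\rangle_t/(Nj_{\rm in}).
$$

Its coherent part is obtained by replacing $a_l$ with $\langle a_l\rangle$, and the rest is its incoherent part. The prediction of Eq. (3) is denoted by $T^{\rm tW}$.

## III. Accuracy of the truncated Wigner method for open BH systems

### A. Fluctuations around the condensate

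Let $\varepsilon=N^{-1/2}$ and $b_l=a_l-\sqrt N\phi_l$. We use the interaction picture in which the operators obey the Bogoliubov equation

$$
i\dot b=(h-\mu)b+2\lambda|\phi|^2b+\lambda\phi^2b^\dagger.\tag{4}
$$

The state $\Psi(s)$ starts from the vacuum and evolves with

$$
\hat H_1(s)=\sum_l\lambda_l\Big[\varepsilon\big(\phi_l^*b_l^\dagger b_l^2+\text{h.c.}\big)+\tfrac12\varepsilon^2b_l^{\dagger2}b_l^2\Big](s).\tag{5}
$$

Write $X(f)=\sum_l[f_l^*b_l(0)+f_lb_l^\dagger(0)]$ for $f\in\ell^2(\mathbb Z)$. The quadratures $b_l+b_l^\dagger$ and $i(b_l^\dagger-b_l)$ on $\Sigma$ at time $s$ have the form $X(f_\alpha(s))$. Their Bogoliubov correlation function is $\langle f_\alpha(s),f_\beta(s')\rangle$. For a final time $t$ we define

$$
\Lambda=1+\sup_{\alpha,\ s\le t}\ \sum_\beta\int_0^t\big|\langle f_\alpha(s),f_\beta(s')\rangle\big|\,ds'.\tag{6}
$$

Let $x_f$ be the phase-space variable of $X(f)$. Vacuum expectations of Weyl-ordered polynomials are Gaussian averages $\langle\cdot\rangle_0$ with covariance $\mathrm{Re}\langle f,f'\rangle$. If $v_s^W$ is the Weyl symbol of (5), the Weyl symbol of $i[\hat H_1(s),\hat A]$ is

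$$
L_sA=A\,\Theta\,v_s^W-\tfrac1{24}A\,\Theta^3v_s^W,\qquad
\Theta=\sum_{f,f'}2\,\mathrm{Im}\langle f,f'\rangle\,\overleftarrow\partial_{x_f}\overrightarrow\partial_{x_{f'}}.\tag{7}
$$

We call the two terms $L_s^{\rm cl}A$ and $L_s^{\rm q}A$.

**Theorem 1.** *Suppose that $|\phi_l(s)|\le B$ on $\Sigma$ and $\|f_\alpha(s)\|\le B$ for $s\le t$. There is $c>0$, depending only on $B$ and on the parameters of (1) other than $N$, such that the following holds when $\Lambda\le c\sqrt N$. For every Weyl-ordered polynomial $\hat A$ of degree $p$ in the $X(f_\alpha(t))$ and every $n\geq1$,*

$$
\langle\hat A\rangle_t=\sum_{m<n}\int_{t>s_1>\dots>s_m>0}\langle L_{s_m}\cdots L_{s_1}A\rangle_0\,d^ms+O\big((\varepsilon\Lambda)^n+\mathcal E_p\big),\tag{8}
$$

*where $\mathcal E_p=[N(1+t)]^{p+1}e^{-cN/\Lambda^2}$. The tW average of $A$ obeys (8) with $L^{\rm cl}$ in place of $L$. In particular,*

$$
|T(t)-T^{\rm tW}(t)|\le C\big(\Lambda^3N^{-2}+\mathcal E_2\big),\tag{9}
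$$

*and likewise for the coherent and incoherent parts. All constants are independent of $t$, $N$ and $\Lambda$.*

The rest of this section contains the proof. We cut off the interaction at large amplitudes, show that the cutoff is almost never reached, and then expand. The constants $C$ and $c$ may change from line to line.

### B. Commutators in the Husimi representation

Let $\mathcal F=\{\pm f_\alpha(s):s\le t\}$. Fix $f\in\mathcal F$ and a time $s$, and write $x=x_f$. Let $y_\alpha=x_{f_\alpha(s)}$ be the quadratures of the *interacting* sites, and put

$$
|y|=\max_\alpha|y_\alpha|,\qquad W_\alpha=\langle f,f_\alpha(s)\rangle,\qquad\eta(s)=\sum_\alpha|W_\alpha|.
$$

Then $\eta\le C$ and $\int_0^t\eta\,ds\le\Lambda$.

These variables involve a bounded number $d$ of modes. In the Bargmann representation of those modes, a state is a holomorphic function $\Psi(z)$ in $L^2(\mathbb C^d,\pi^{-d}e^{-|z|^2})$, with values in the Fock space of all other modes. Let $\Pi$ project onto holomorphic functions. The antinormally ordered operator with symbol $F$ is $\mathrm{Op}(F)=\Pi F\Pi$. Its expectation is the average $\mathbb EF$ over the Husimi probability distribution, and $\|\mathrm{Op}(F)\Psi\|^2\le\mathbb E|F|^2$.

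For a polynomial $v(y)$ and a smooth $w(x)$, the product $\mathrm{Op}(v)\mathrm{Op}(w)$ has the symbol

$$
\sum_n\frac{(-1)^n}{n!}\,w^{(n)}\Big(\sum_\alpha W_\alpha\partial_\alpha\Big)^nv.
$$

For real $w$ and real quartic $v$, this gives

$$
|\langle[\mathrm{Op}(v),\mathrm{Op}(w)]\rangle|\le C\eta\sum_{n=1}^4\mathbb E\big[|w^{(n)}|\,|\partial^nv|\big].\tag{10}
$$

For a nonpolynomial real symbol $u(y)$ we use an identity of the Hörmander and Helffer–Sjöstrand type [17]. The operators $c_j=\partial/\partial z_j^*$ satisfy $[c_j,c_k^\dagger]=\delta_{jk}$, and $\Pi$ projects onto the kernel of $\Box=\sum_jc_j^\dagger c_j$. Hence $1-\Pi=\sum_jc_j^\dagger(\Box+1)^{-1}c_j$. Since $c_j\Psi=0$, the chain rule yields

$$
\langle\mathrm{Op}(u)\mathrm{Op}(w)\rangle=\mathbb E[uw]-\sum_\alpha W_\alpha\big\langle(\partial_\alpha u)\Psi,(\Box+1)^{-1}w'\Psi\big\rangle.\tag{11}
$$

The first term is real, so

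$$
|\langle[\mathrm{Op}(u),\mathrm{Op}(w)]\rangle|\le2\eta\,\big(\mathbb E|\partial u|^2\;\mathbb E|w'|^2\big)^{1/2}.\tag{12}
$$

We also need a local version of this bound. The operator $\Box$ is a Landau Hamiltonian. After the Gaussian weight is absorbed into the wavefunctions, Mehler's formula bounds the kernel of $(\Box+1)^{-1}$ in modulus by $K(z-z')$, where

$$
K(\zeta)=\int_0^\infty\frac{e^{-\sigma}\,e^{-\frac12\coth(\sigma/2)|\zeta|^2}}{[\pi(1-e^{-\sigma})]^d}\,d\sigma,\qquad
\int K(\zeta)\,e^{|\zeta|^2/4}\,d^{2d}\zeta\le4^d.\tag{13}
$$

Write $F^\sharp=K*|F|$. This integrates $|F|$ over shifts of $x$ and $y$ that have Gaussian tails. In (11) we bound the product of the two wavefunction moduli by the mean of their squares, and obtain

$$
|\langle[\mathrm{Op}(u),\mathrm{Op}(w)]\rangle|\le\eta\,\mathbb E\big[|\partial u|\,(w')^\sharp+|w'|\,(\partial u)^\sharp\big].\tag{14}
$$

### C. Large fluctuations

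Put $\rho=\delta/(\varepsilon\Lambda)$, where $\delta\le1$ is a small constant fixed below. By the choice of $c$ in $\Lambda\le c\sqrt N$, we may assume that $\rho$ exceeds any given constant.

Write $\hat H_1(s)=\mathrm{Op}(v)$. Choose a smooth $\chi(y)\in[0,1]$ that equals 1 for $|y|\le6\rho$ and 0 for $|y|\ge7\rho$, with $|\partial\chi|\le C/\rho$. Set $v_c=\chi v$ and $u=v-v_c$. Since $\varepsilon\rho\le1$, we have for $1\le n\le4$

$$
\begin{aligned}
&|\partial^nv|\le C\varepsilon\rho^{3-n}\quad(|y|\le7\rho),\qquad&&|\partial^nv|\le C\varepsilon|y|^3\quad(|y|\ge1),\\
&|\partial v_c|\le C\varepsilon\rho^2,&&|\partial u|\le C\varepsilon|y|^3\,\mathbf 1_{|y|\ge6\rho}.
\end{aligned}\tag{15}
$$

Let $\Psi_c(s)$ evolve from the vacuum under $\mathrm{Op}(v_c)$. This operator is a superposition of displacement operators with rapidly decreasing weight, so $\Psi_c$ has finite particle-number moments of all orders. Its Husimi averages are denoted by $\mathbb E_s$.

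**Lemma.** *If $\delta$ is small enough, then for all $f\in\mathcal F$, $s\le t$ and $p\ge0$,*

$$
\mathbb E_s\big[|x_f|^p\,\mathbf 1_{|x_f|>5\rho}\big]\le C_pe^{-c\rho^2},\qquad\mathbb E_s|x_f|^p\le C_p.\tag{16}
$$

*Proof.* Taking suprema over $f\in\mathcal F$ and $s\le t$, define

$$
P=\sup\mathbb E_s\mathbf 1_{x_f>2\rho},\qquad Q=\sup\mathbb E_s\big(e^{x_f-4\rho}-1\big)_+.
$$

A pointwise comparison gives

$$
\mathbb E_s\big[|x_f|^p\mathbf 1_{|x_f|>5\rho}\big]\le C_p\rho^pe^{-\rho}Q.\tag{17}
$$

The same bound holds for $|y|$, because $\pm f_\alpha(s)\in\mathcal F$. We estimate $P$ and $Q$ in terms of each other, using a moving threshold

$$
\theta(s)=\theta(0)+C_1\varepsilon\rho^2\int_0^s\eta\,ds'.
$$

The constant $C_1$ is chosen large, independently of $\delta$. We then take $\delta\le1/C_1$, so that $\theta$ moves by at most $\rho$. For any weight $w(x-\theta)$,

$$
\frac d{ds}\mathbb E_sw=-C_1\varepsilon\rho^2\eta\,\mathbb E_sw'+\langle i[\mathrm{Op}(v_c),\mathrm{Op}(w)]\rangle.\tag{18}
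$$

*Step 1: $Q$ in terms of $P$.* Take $\theta(0)=3\rho$. Let $w$ vanish for $x\le\theta$, and let $w'=\min(e^{x-\theta},m)$ for $x>\theta$, where $m\ge1$.

For $x>\theta$ we have $w'(x+\xi)\le e^{|\xi|}w'(x)$. For $x\le\theta$ we have $w'(x+\xi)\le e^{|\xi|}\mathbf 1_{\xi>\theta-x}$. By (13), uniformly in $m$,

$$
(w')^\sharp\le C\big(w'+\mathbf 1_{x>2\rho}+e^{-c\rho^2}\big).
$$

Apply (14) to $v_c$. The terms proportional to $\mathbb E_sw'$ are absorbed by the first term of (18), which leaves

$$
\frac d{ds}\mathbb E_sw\le C\varepsilon\rho^2\eta\,\big(P+e^{-c\rho^2}\big).
$$

Initially $x$ is Gaussian with variance at most $2B^2$, so $\mathbb E_0w\le Ce^{-c\rho^2}$. We integrate, let $m\to\infty$ and use $\theta\le4\rho$. The result is

$$
Q\le C\rho\,\big(P+e^{-c\rho^2}\big).\tag{19}
$$

*Step 2: $P$ in terms of $Q$.* Take $\theta(0)=\rho$ and $w=[1+e^{-\nu(x-\theta)}]^{-1}$, with $\nu=\rho/(2B^2)$. Then

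$$
\mathbb E_0w\le e^{-\rho^2/4B^2},\qquad w'\le C\rho,\qquad|w^{(n)}|\le C\rho^{n-1}w'\quad(n\le4).
$$

Now write $v_c=v-u$, and apply (10) to $v$ and (14) to $u$. There are three contributions.

- On $|y|\le5\rho$, each term of (10) is at most $C\varepsilon\rho^2\eta w'$. It is absorbed in (18).
- On $|y|>5\rho$, each term of (10) is at most $C\varepsilon\rho^4\eta|y|^3$.
- The contribution of $u$ is at most $C\varepsilon\rho\eta\,\mathbb E_s[|y|^3\mathbf 1_{|y|>5\rho}+e^{-c\rho^2}]$. Indeed, reaching the support of $u$ from $|y|\le5\rho$ requires a shift of at least $\rho$.

Since $\theta\le2\rho$, we have $\mathbf 1_{x>2\rho}\le2w$. Integrating (18) and using (17) and $\varepsilon\Lambda\le1$, we find

$$
P\le Ce^{-c\rho^2}+C\rho^7e^{-\rho}Q.\tag{20}
$$

Insert (19) into (20). For large $\rho$ the coefficient $C\rho^8e^{-\rho}$ of $P$ is below $1/2$. Hence $P,Q\le Ce^{-c\rho^2}$, and (17) gives the first bound in (16).

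*Step 3: moments.* For $p\ge2$ let $w=(1+x^2)^{p/2}$ and $m_f(s)=(\mathbb E_sw)^{1/p}$. The supremum $m_*$ over $f$ and $s$ is at most $C_p\rho$ by the tail bound.

On $|y|\le5\rho$ we have $|\partial v|\le C\varepsilon\rho(1+|y|)$ and $|\partial^nv|\le C\varepsilon\rho$ for $n\ge2$. By the Cauchy–Schwarz inequality and the tail bound, the region $|y|>5\rho$ contributes at most $C_p\varepsilon\eta$ to (10). The same bound holds for (12). Hölder's inequality then gives

$$
\dot m_f\le\varepsilon\rho\eta\,(Cm_*+C_p).
$$

Here $C$ does not depend on $p$, because the factor $p$ in $w'$ cancels the one in $d(m_f^p)/ds$. Thus $m_*\le C_p+C\delta m_*$, and it suffices to take $C\delta\le1/2$. ∎

### D. Observables

Duhamel's formula and the lemma give

$$
\|\Psi(t)-\Psi_c(t)\|\le\int_0^t\|\mathrm{Op}(u)\Psi_c\|\,ds\le\int_0^t(\mathbb E_su^2)^{1/2}ds\le Cte^{-c\rho^2}.\tag{21}
$$

Only the source changes the total atom number $\hat{\mathcal N}$. Therefore

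$$
\frac d{dt}\langle(\hat{\mathcal N}+1)^p\rangle\le C_p\sqrt N\langle(\hat{\mathcal N}+1)^{p-1/2}\rangle,
$$

which implies $\|\hat A\Psi(t)\|\le C[\sqrt N(1+t)]^p$.

Next let $A$ be any polynomial of degree $p$ in variables $x_f$ with $f\in\mathcal F$, and let $\|A\|$ be the sum of the moduli of its coefficients. Conversion to antinormal order, Hölder's inequality and (16) give

$$
\|\hat A\Psi_c(s)\|\le C_p\|A\|.\tag{22}
$$

Together with (21), these bounds allow us to replace $\Psi$ by $\Psi_c$ in (8) at the cost $O(\mathcal E_p)$. In the state $\Psi_c$, whose generator is $\hat H_1-\mathrm{Op}(u)$, they also give

$$
\langle\hat A\rangle_s=\langle A\rangle_0+\int_0^s\langle\widehat{L_{s'}A}\rangle_{s'}\,ds'+O\big(\|A\|\,te^{-c\rho^2}\big).\tag{23}
$$

The polynomial $L_sA$ is again of the type considered and has degree at most $p+2$. Each of its terms contains a factor $\varepsilon$ and an overlap between a variable of $A$ and some $f_\alpha(s)$. Consequently,

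$$
\int_0^t\|L_sA\|\,ds\le C_p\,\varepsilon\Lambda\|A\|.\tag{24}
$$

We iterate (23) $n$ times and bound the remainder by (22) and (24). This proves (8).

### E. Truncated Wigner trajectories

In the same interaction picture, Eq. (3) becomes

$$
\dot x_f=\sum_\alpha2\,\mathrm{Im}\langle f,f_\alpha(s)\rangle\,\partial_\alpha v_s^W(y),
$$

with initial distribution $\langle\cdot\rangle_0$. Multiply the right-hand side by $\chi(y)$. For small $\delta$, every trajectory then satisfies $|x_f(s)-x_f(0)|\le C\delta\rho\le\rho$. This gives the first bound in (16). The second follows from $|\chi\,\partial v^W|\le C\varepsilon\rho(1+|y|)$ and Minkowski's inequality. Hence (23), and with it (8), holds for the modified flow with $L^{\rm cl}$ in place of $L$.

The modified and true trajectories coincide unless the Gaussian process $s\mapsto x_{f_\alpha(s)}(0)$ exceeds $5\rho$ in modulus on an interacting site. By (4), this process and its derivative have bounded variance. On a unit time interval, its maximum is at most its initial modulus plus the integral of the modulus of its derivative. Jensen's inequality gives this sum a Gaussian tail. The exceptional event therefore has probability at most $C(1+t)e^{-c\rho^2}$.

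To control the true trajectories on that event, put $S=\sum_le^{-|l|/(1+t)}|\psi_l|^2$. Equation (3) gives $\dot S\le CS/(1+t)+C\sqrt{NS}$, so that $\overline{S^p}\le C_p[N(1+t)^2]^p$. By the Cauchy–Schwarz inequality, the exceptional event contributes $O(\mathcal E_p)$.

It remains to compare the two expansions. The operator $L^{\rm q}$ annihilates polynomials of degree at most two and carries at least one power of $\varepsilon$. Each power of $\varepsilon$ in $L^{\rm cl}$ raises the degree by at most one. For $p=1,2$, the exact and tW averages thus differ by $O((\varepsilon\Lambda)^{4-p}+\mathcal E_p)$. We insert this into

$$
N^{-1}\langle a_l^\dagger a_m\rangle=\phi_l^*\phi_m+\varepsilon\big(\phi_l^*\langle b_m\rangle+\phi_m\langle b_l^\dagger\rangle\big)+\varepsilon^2\langle b_l^\dagger b_m\rangle
$$

and into its coherent analogue. This yields (9) and completes the proof of Theorem 1. ∎

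## IV. Transmission through a quantum dot

### A. Steady-state regime

Theorem 1 needs no spectral assumption. If $B$ stays bounded, then $\Lambda\le C(1+t)$, and the tW error is $O((1+t)^3/N^2)$ for $t\le c\sqrt{N/\ln N}$. Much longer times are reached when the fluctuations escape into the leads. We ensure this by two conditions.

**(H1)** $|V_l|\le2J-J_l-J_{l-1}$ for all $l$, with strict inequality for some $l$.

This covers constrictions modelled by weak links. It also covers every compactly supported barrier $0\le\mathcal V<2J$, $\mathcal V\not\equiv0$, if its energy is discretized as $\sum_l\mathcal V_{l+1/2}\mathrm{Re}(\psi_l^*\psi_{l+1})$. The on-site discretization of Ref. [5] creates bound states above the band, which are absent in the continuum. It is covered by Theorem 1 but does not satisfy (H1).

Let $G(t)$ and $R(z)$ be the restrictions of $e^{-it(h-\mu)}$ and $(z-h)^{-1}$ to $\Sigma$. Condition (H1) implies the standard nonresonant decay (cf. Ref. [18])

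$$
\|G(t)\|\le C(1+|t|)^{-3/2}.\tag{25}
$$

To see this, note that the quadratic form of $h+2J$ is

$$
\sum_lJ_l|\psi_{l+1}-\psi_l|^2+\sum_l(2J-J_l-J_{l-1}+V_l)|\psi_l|^2.
$$

This excludes spectrum below the band, and also nonzero solutions at $-2J$ that are constant at both ends. The substitution $\psi_l\to(-1)^l\psi_l$ does the same at the upper edge. Inside the band, the two outgoing solutions carry opposite currents. Their Wronskian thus vanishes for no real $k$, where $E=-2J\cos k$. The spectrum is absolutely continuous, and the boundary values of $R$ form a smooth periodic function $R(k)$. It follows that

$$
G(t)\propto\int_{-\pi}^{\pi}e^{it(2J\cos k+\mu)}R(k)\sin k\,dk.
$$

One integration by parts and stationary phase give (25).

For the second condition, write Eq. (4) on $\Sigma$ in terms of $\beta=(b,b^\dagger)$:

$$
\beta(t)=\beta^0(t)+\int_0^t\mathcal G(t-s)M(s)\beta(s)\,ds,\qquad
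M=\lambda\begin{pmatrix}2|\phi|^2&\phi^2\\ \phi^{*2}&2|\phi|^2\end{pmatrix}.\tag{26}
$$

Here $\beta^0$ is the noninteracting field and $\mathcal G=\mathrm{diag}(-iG,iG^*)$. Its transform is

$$
\hat{\mathcal G}(\omega)=\int_0^\infty e^{i\omega t}\mathcal G(t)\,dt=\mathrm{diag}\big(R(\mu+\omega),R(\mu-\omega)\big).
$$

**(H2)** On $\Sigma$, the GP solution converges to a state $\phi^\infty$ that is linearly stable, in the sense that $\det[1-\hat{\mathcal G}(\omega)M_\infty]\ne0$ for $\mathrm{Im}\,\omega\ge0$.

This is a condition on the mean field alone. We use it through the Paley–Wiener–Gelfand theorem [19]. That theorem states that a matrix kernel $k$, integrable on $[0,\infty)$ with weight $(1+t)^a$, $a\geq0$, has a Volterra resolvent in the same class if $\det(1-\hat k)\neq0$ in the closed upper half-plane. We take $a=1/4$ and denote the resolvent of $\mathcal GM_\infty$ by $Z_\infty$.

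Given (H1), condition (H2) holds in particular in the following two cases.

(i) *Weak nonlinearity, any loading.* Use the maximum norm, and let $G_1=\int_0^\infty\|G\|dt$ and $\kappa_*=\sup|\kappa_l(t)|$. Suppose that $12\max|\lambda_l|\,G_1^3\kappa_*^2<1$. The integral form of (2) is then a contraction on the functions that are bounded by $2G_1\kappa_*$ and have a limit. The same inequality gives $\|\hat{\mathcal G}M_\infty\|<1$.

(ii) *Any stable stationary state, suitable loading.* Let $\phi^\infty=R(\mu+i0)\mathcal S$ be stable, where $\mathcal S=\kappa\delta_{l_S}+\lambda|\phi^\infty|^2\phi^\infty$. The function $\tilde\phi(t)=-i\int_0^tG(s)\mathcal S\,ds$ tends to $\phi^\infty$. Use the source $\mathcal S-\lambda|\tilde\phi|^2\tilde\phi$ until a time $t_1$, so that $\phi=\tilde\phi$, and $\kappa\delta_{l_S}$ afterwards. From $t_1$ on, $\phi-\phi^\infty$ obeys the linearized integral equation with forcing $\tilde\phi-\phi^\infty$ and a quadratic remainder. Invert the linear part with $Z_\infty$. For large $t_1$, the result is a contraction on a small ball of functions vanishing at infinity.

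**Theorem 2.** *Under (H1) and (H2) there are $c,C>0$ such that, for large $N$,*

$$
|T(t)-T^{\rm tW}(t)|\le CN^{-2}\qquad\text{for }0\le t\le e^{cN},\tag{27}
$$

*and likewise for the coherent and incoherent parts. Moreover, for each $n$ there is $q_n$ such that*

$$
T(t)=\sum_{m=0}^nT_mN^{-m}+O(N^{-n-1})\qquad\text{for }N^{q_n}\le t\le e^{cN}.\tag{28}
$$

*The numbers $T_m$ depend on the loading only through $\phi^\infty$, and $T_0$ is the GP transmission. The tW transmission has an expansion of the same form, with the same $T_0$ and $T_1$.*

*Proof.* We first bound the resolvent kernel $Z(t,s)$ of (26). With $\mathcal K=\mathcal G+Z_\infty*\mathcal G$, that equation becomes

$$
\beta=\beta^0+Z_\infty*\beta^0+\mathcal K*[(M-M_\infty)\beta].
$$

Conjugate it by the weight $e^{-\nu\min(t,t_2+1)}$, which is bounded above and below. The last kernel is then dominated by

$$
\|\mathcal K(t-s)\|\max\Big\{Ce^{-\nu\min(t-s,1)},\ \sup_{s'>t_2}\|M(s')-M_\infty\|\Big\}.
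$$

For large $t_2$ and $\nu$, its weighted integral is below $1/2$. The Neumann series gives $\|Z(t,s)\|\le k(t-s)$, where $k$ is bounded and integrable with weight $(1+t)^{1/4}$.

The correlations of $\beta^0$ are entries of $G$. Hence $B<\infty$ and

$$
|\langle f_\alpha(t),f_\beta(s)\rangle|\le k_1(t-s),\qquad\int_{\mathbb R}(1+|t|)^{1/4}k_1(t)\,dt<\infty.\tag{29}
$$

Thus $\Lambda$ is bounded in time, and (27) follows from Theorem 1.

The difference $\phi-\phi^\infty$ solves an equation of the form (26), with a matrix that tends to $M_\infty$ and a forcing $O(t^{-1/2})$. The kernel bound shows that this difference is $O(t^{-1/4})$. Let

$$
\beta_\infty(t)=\beta^0(t)+\int_{-\infty}^tZ_\infty(t-s)\beta^0(s)\,ds
$$

be the stationary Bogoliubov field. Then $\beta-\beta_\infty$ solves (26) with matrix $M_\infty$ and forcing $O(t^{-1/4})$. Its coefficient vectors are therefore $O(t^{-1/4})$ as well.

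In the $m$th term of (8), each integration time is linked to a later time by a factor bounded by (29). Restricting these $m$ time differences to at most $\ell$ costs $O(\ell^{-1/4})$. Replacing all fields by their stationary limits then costs $O(\ell^mt^{-1/4})$. With $\ell=t^{1/(4m+1)}$, every coefficient converges at a power-law rate, and this fixes $q_n$. Finally, each power of $\varepsilon$ in (7) changes the parity of a polynomial. Since odd Gaussian moments vanish, $T$ contains only integer powers of $1/N$. ∎

By case (ii), two stable branches with different $T_0$ give different exact transmissions, for the same final source, up to times $e^{cN}$. A unique many-body scattering state cannot be established any earlier. Such lifetimes are familiar from the Markovian Kerr oscillator [20], and here they follow from the unitary dynamics.

### B. Energy distribution of the scattered atoms

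At leading order, the incoherent current is that of $\beta_\infty$. We evaluate it by Bogoliubov scattering theory, as is done for analogue Hawking radiation [21]. Let $\mathcal L=\sigma_3(h-\mu+M_\infty)$, where $\sigma_3=\mathrm{diag}(1,-1)$ acts on the two components, labelled $\pm$. The restriction of $(\omega-\mathcal L)^{-1}$ to $\Sigma$ is

$$
\mathbb G(\omega)=[1-\hat{\mathcal G}(\omega)M_\infty]^{-1}\hat{\mathcal G}(\omega)\sigma_3.\tag{30}
$$

By (H2), it is analytic in the upper half-plane and continuous up to the real axis.

Expand $\beta^0$ in the scattering states of $h$, normalized in energy. Up to a phase, the state incident from lead $a'\in\{L,R\}$ at energy $E'$ equals $(\Gamma_{E'}/2\pi)^{1/2}R(E'+i0)\delta_{l_{a'}}$ on $\Sigma$. Its annihilation operator therefore enters $b_l^\dagger$ with the amplitude

$$
Y_l=(\Gamma_{E'}/2\pi)^{1/2}\,\mathbb G^{-+}_{l,l_{a'}}(E'-\mu).
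$$

It follows that $\langle b_l^\dagger b_m\rangle=\sum_{a'}\int Y_lY_m^*\,dE'$.

By (26), $Y^*$ is a purely outgoing wave of energy $E=2\mu-E'$ in both leads. It carries no current if $E$ lies outside the band. The inelastic flux per unit energy into lead $a$ is thus

$$
\mathcal I_a(E)=\frac{\Gamma_E\,\Gamma_{2\mu-E}}{2\pi}\sum_{a'=L,R}\big|\mathbb G^{-+}_{l_a,l_{a'}}(\mu-E)\big|^2,\qquad|E-\mu|<2J-|\mu|.\tag{31}
$$

Put $I_a=\int\mathcal I_a\,dE$. The argument for (28) applies to each fluctuation moment, so we may take $q_1$ large enough that the exact incoherent transmission is $I_R/(Nj_{\rm in})+O(N^{-2})$ for $N^{q_1}\le t\le e^{cN}$.

### C. Resonant transmission

**Theorem 3.** *Assume (H1) and (H2), with $\lambda\not\equiv0$ and $T_0=1$. Then $I_L>0$ and*

$$
T(t)=1-\frac{I_L}{Nj_{\rm in}}+O(N^{-2})\qquad\text{for }N^{q_1}\le t\le e^{cN}.\tag{32}
$$

*Proof.* Integrate the continuity equation over $[t,t+1]$, compare powers of $1/N$, and let $t\to\infty$. At each order, the stationary current is the same on all bonds to the right of the source. We evaluate it between the source and the dot.

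The exact amplitude $\langle a\rangle$ is the retarded response to the source and to terms supported on the interacting sites. In this region it therefore consists of the unchanged incident wave and a reflected wave of relative amplitude $r=r_0+r_1/N+\cdots$. The incoherent current there is $-I_L+O(1/N)$. Hence

$$
T=1-|r_0+r_1/N|^2-\frac{I_L}{Nj_{\rm in}}+O(N^{-2}).
$$

Since $T_0=1$ means $r_0=0$, we obtain (32).

Suppose that $I_L=0$. Then $\mathbb G^{-+}_{l_L,l_L}$ vanishes on a real interval, and by the reflection principle it vanishes identically. For large $\omega$, however, it is a matrix element of $\sum_n\mathcal L^n\omega^{-n-1}$. Let $m$ be the leftmost interacting site. There is a unique shortest path from $(l_L,+)$ to $(l_L,-)$: it hops to $m$, changes component and returns. Its weight has the modulus

$$
|\lambda_m|\,|\phi_m^\infty|^2\prod_{l=l_L}^{m-1}J_l^2.
$$

This is nonzero, because $\phi^\infty$ carries a current through $m$. We have reached a contradiction. ∎

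### D. A single-level quantum dot

Take one interacting site $l=0$, with $J_{-1}=J_0=\tau J$, $0<\tau<1$, and $\mu=0$. Let $V_0=-U$ with $|U|\le2J(1-\tau)$, so that (H1) holds. Eliminating the leads gives

$$
R_{00}(z)=\frac1{F(z)+U},\qquad F(z)=(1-\tau^2)z+\tau^2\sqrt{z^2-4J^2},
$$

where the root behaves as $z$ at infinity.

The GP resonance occurs when $\lambda_0|\phi_0^\infty|^2=U$. Using $F(-z)=-F(z)$, we find that the determinant in (H2) equals $F^2/(F^2-U^2)$. Since $F$ has no zero in the closed upper half-plane, the resonant state is stable. This includes the range $|U|>4\tau^2J$, where it is the densest of three stationary solutions.

Equation (30) gives $|\mathbb G^{-+}_{00}|=|U|/|F|^2$, and moving either index into a lead multiplies the modulus by $\tau$. With $g=\lambda_0/N$ and $n=N|\phi_0^\infty|^2$, Eqs. (31) and (32) become

$$
1-T=\frac{\tau^2g^2n}{2\pi J}\int_{-2J}^{2J}\frac{(4J^2-E^2)\,dE}{[(1-2\tau^2)E^2+4\tau^4J^2]^2}+O(N^{-2}).\tag{33}
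$$

For $\tau^2=1/2$ the leading term is $8g^2n/(3\pi J^2)$. For a narrow level of width $\gamma=4\tau^2J$ it approaches $2g^2n/\gamma^2$.

The same dot shows that (27) is optimal. Take $V_0=0$ and a small $\lambda=\lambda_0$, so that case (i) applies. We have

$$
\hat j_{-1}+\hat j_0=i\tau J\big[(a_1-a_{-1})^\dagger a_0-\text{h.c.}\big].
$$

The odd-parity field evolves freely and is uncorrelated with $a_0$, both exactly and in tW. The two stationary currents are equal. Order by order, therefore, $T=\mathrm{Re}(\zeta\langle a_0\rangle/\sqrt N)$, where $\zeta$ is independent of $\lambda$ and $N$ and is the same in both descriptions. At $\lambda=0$ we have $\mathrm{Re}(\zeta\phi_0^\infty)=1$.

The first difference in $\langle b_0\rangle$ is of order $\varepsilon^3$, and only one term contributes to it at order $\lambda^2$. The quartic part of $L_s^{\rm cl}$ turns $b_0(t)$ into

$$
-i\varepsilon^2\lambda\,G_{00}(t-s)\,(|b_0|^2-1)b_0(s).
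$$

The cubic part of $L_{s'}^{\rm q}$ then turns $|b_0|^2b_0(s)$ into

$$
\tfrac i2\,\varepsilon\lambda\,\phi_0(s')\,(|G_{00}|^2G_{00})(s-s').
$$

Now $G_{00}$ is the Fourier transform of the local density of states $\varrho(E)$, which is even and positive inside the band. Thus $G_{00}$ is real, and the two time integrals give

$$
T_2-T_2^{\rm tW}=\frac{\pi^2}2\lambda^2\,\varrho(0)\,(\varrho*\varrho*\varrho)(0)+o(\lambda^2).\tag{34}
$$

This is strictly positive for small $\lambda\neq0$. The tW error is then exactly of order $N^{-2}$.

## V. Conclusions

We have shown that the accuracy of the tW method in an open BH system is set by the integrated Bogoliubov correlation (6), a quantity that can be computed from the mean field. In a stable scattering state this integral is bounded. The tW transmission then has the optimal error $O(N^{-2})$ for exponentially long times, and the exact transmission has a complete expansion in $1/N$. The loss of perfect transmission observed numerically in Ref. [5] occurs at every stable interacting resonance covered by (H1) and (H2), with the size given by Eqs. (31) and (32).

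These statements concern large occupations on a fixed grid, and we have not optimized the constants. The steady-state results do not cover bound states or permanently time-dependent flow. We also prove no upper bound on the lifetime of the stationary regime. For Markovian Kerr resonators, tW is known to misjudge the exponents of the switching rates [22]. This suggests that in the bistable case (27) cannot be extended to all times.
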